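# Exact criterion for surface soliton ground states in semi-infinite periodic waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the edge of a periodic Kerr waveguide array binds a soliton. For any period, any detuning of the edge waveguide, and any gap above the lowest band, a soliton of least action exists if and only if a linear reflection coefficient is positive. We also give a necessary and sufficient condition for the absence of a power threshold. For binary arrays we prove that edge-peaked nonlinear Tamm states fill the whole Bragg gap, and that at low power they are spectrally stable for every detuning.

---

A beam launched at the edge of a nonlinear waveguide array can form a discrete surface soliton [1,2]. In an array of identical waveguides this takes a finite power, because the edge repels the beam [3]. Similar states occur in Bragg gaps, where they are the nonlinear counterparts of Tamm states [4–6].

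Molina, Garanovich, Sukhorukov and Kivshar [7] found numerically that in a binary array the outcome depends on the termination. Gap states appear at low power when the edge waveguide is narrow, and only above a threshold when it is wide. They explained this by an analogy with linear defect modes, and left open the possibility of oscillatory instabilities. Later simulations showed that such an edge can attract or repel a gap soliton [8]. Thresholdless surface solitons without a localized linear limit were found, formally and numerically, at interfaces with matched band edges [9].

Rigorous results are more limited. Solitons of infinite arrays exist in every gap above the lowest band [10]. The closest results on surfaces concern an interface between two continuous periodic media [11,12]. They give sufficient conditions for a ground state in terms of Bloch waves, in the semi-infinite gap only. The nonexistence theorem of [11] concerns constrained minimizers and, as noted there, does not exclude a soliton of least action.

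In this Letter we first replace the analogy of [7] by a *necessary and sufficient* criterion for truncated lattices. It holds in finite gaps as well, with no restriction on amplitude or coupling strength. We then characterize thresholdless surfaces, and establish the shape and low-power stability of the Tamm states of the binary array.

We describe the array by

$$
i\frac{dE_n}{dz}+(H_\sigma E)_n+|E_n|^2E_n=0,\qquad n\ge0. \tag{1}
$$

The infinite array is governed by $(Hu)_n=c_nu_{n+1}+c_{n-1}u_{n-1}+\rho_nu_n$, where $c_n>0$ and $\rho_n\in\mathbb R$ have period $N$. The operator $H_\sigma$ is its truncation to $n\geq 0$, with $\rho_0$ replaced by $\rho_0+\sigma$. Equivalently, one imposes the boundary condition $c_{-1}u_{-1}=\sigma u_0$. Its spectrum consists of the bands of $H$ and finitely many simple eigenvalues, the linear Tamm states [13].

A *soliton* is a solution $E_n=u_ne^{i\beta z}$ with $0\ne u\in\ell^2$ and $\beta\notin\operatorname{spec}H_\sigma$. Since $u$ is an eigenvector of the real Jacobi operator $H_\sigma+|u|^2$, we may take it real, so that

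$$
(\beta-H_\sigma)u=u^3. \tag{2}
$$

Its power is $P=\sum u_n^2$. Its action $\frac12\langle u,(\beta-H_\sigma)u\rangle-\frac14\sum u_n^4$ equals $Q/4$, where $Q=\sum u_n^4$. A *ground state* has the least $Q$ among all solitons with the same $\beta$. Below, $C$ and $c$ denote positive constants that may change from line to line.

We begin with the linear problem. In a gap, $H\psi=\beta\psi$ has real solutions with $\psi^\pm_{n+N}=\Lambda^{\mp1}\psi_n^\pm$ and $|\Lambda|>1$. We normalize them by $W(\psi^-,\psi^+)=1$, where $W(f,g)=c_{-1}(f_0g_{-1}-f_{-1}g_0)$. Let $\theta$ be the solution with $\theta_0=1$ and $c_{-1}\theta_{-1}=\sigma$. Unless $\beta$ is an eigenvalue of $H_\sigma$,

$$
\theta=\alpha(\psi^-+r\psi^+),\qquad \alpha\neq0 .
$$

This defines the reflection coefficient $r(\beta)$ of an evanescent wave. The resolvents $G=(\beta-H)^{-1}$ and $G_\sigma=(\beta-H_\sigma)^{-1}$ have the kernels

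$$
G(n,m)=\psi^-_{\min(n,m)}\psi^+_{\max(n,m)},\qquad G_\sigma(n,m)=G(n,m)+r\,\psi_n^+\psi_m^+. \tag{3}
$$

The sign of $r$ can be read off from one period. Indeed,

$$
F(\beta):=\sigma\theta_N-c_{-1}\theta_{N-1}=W(\theta_{\cdot+N},\theta)=\alpha^2r(\Lambda-\Lambda^{-1}).
$$

With the Floquet discriminant $\Delta=\Lambda+\Lambda^{-1}$, this gives

$$
\operatorname{sign}r(\beta)=\operatorname{sign}\,[\Delta(\beta)F(\beta)]. \tag{4}
$$

Both $\Delta$ and $F$ are polynomials. The zeros of $F$ inside a gap correspond to Tamm states, where $\theta$ decays, and to antibound states, where $\theta$ is the purely growing solution.

For a plain cut ($\sigma=0$), $F$ has exactly one zero in the closure of each finite gap, the Dirichlet eigenvalue, while $\Delta$ has one zero in each band [13]. Counting signs shows that $r>0$ precisely above the Dirichlet eigenvalue of the gap, and that $r<0$ above the top band.

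We now turn to nonlinear modes. Let $Q_b(\beta)$ be the least value of $Q$ among solitons of the infinite array.

**Theorem 1.** *Let $\beta\notin\operatorname{spec}H_\sigma$ and $\beta>\min\operatorname{spec}H$. The semi-infinite array has a ground state if and only if $\Delta(\beta)F(\beta)>0$. More precisely:*

*(a) If $r>0$, a ground state exists, and it has $Q<Q_b$.*

*(b) If $r\le0$, there are infinitely many solitons. All of them have $Q>Q_b$, and the infimum of $Q$ is $Q_b$.*

Part (b) needs a local form of Ushiki's theorem that entire maps have no saddle connections [14]. We include a proof.

**Lemma.** *At fixed $\beta\notin\operatorname{spec}H$, the solitons of the infinite array are isolated in $\ell^4$.*

*Proof.* The stationary equation defines a map $(u_{-1},u_0)\mapsto(u_{N-1},u_N)$. It is a polynomial automorphism of $\mathbb C^2$ with a saddle at the origin. By Poincaré's theorem, its unstable and stable manifolds are the images of injective entire immersions $\Phi,\Psi:\mathbb C\to\mathbb C^2$. These satisfy $\Phi(0)=\Psi(0)=0$, and $\Phi'(0),\Psi'(0)$ are independent.

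Each soliton gives a solution $(t,s)$ of $\Phi(t)=\Psi(s)$. Solitons that converge in $\ell^4$ have uniformly small tails, which lie on the local invariant manifolds, so their pairs $(t,s)$ converge. It therefore suffices to show that the closed set $Z$ of non-isolated solutions $(t,s)\in\mathbb C^2$ is empty.

Near a point of $Z$ the two analytic discs coincide. Hence $Z$ is the graph of an injective holomorphic function $s(t)$ on an open set $\Omega$. Transversality at the origin and injectivity give $t\ne0$ and $s\neq0$ on $Z$. Since $Z$ is closed, $s(t)\to\infty$ at every finite boundary point of $\Omega$.

The function equal to $1/s$ on $\Omega$ and to zero elsewhere is thus continuous, and holomorphic off its zero set. By Radó's theorem it is entire. It vanishes at $0$ and takes each nonzero value at most once. If $Z\neq\emptyset$, it must therefore equal $at$ with $a\ne0$. Then $\Phi(t)=\Psi(1/(at))\to0$ as $t\to\infty$, contradicting Liouville's theorem. ∎

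*Proof of Theorem 1.* The action is strongly indefinite in a finite gap, so we use the dual variational principle (see [15]). Write $\|\cdot\|_*$ for the $\ell^{4/3}$ norm, and extend half-line sequences by zero. By (3), the relevant quadratic forms are

$$
q(f)=\langle f,Gf\rangle,\qquad q_\sigma(f)=\langle f,G_\sigma f\rangle=q(f)+r\langle\psi^+,f\rangle^2 .
$$

Let $M$ and $M_\sigma$ be their suprema over $\|f\|_*=1$, on the line and the half-line respectively. We have $M>0$ because $H$ has spectrum below $\beta$.

A soliton gives a unit vector $f=u^3/Q^{3/4}$ with $q_\sigma(f)=Q^{-1/2}$. Conversely, a local maximizer on the unit sphere with value $m>0$ satisfies $G_\sigma f=mf^{1/3}$. Then $u=m^{-1/2}f^{1/3}\in\ell^2$ is a soliton with $Q=m^{-2}$. In particular, global maximizers give ground states. The same statements hold on the line.

Suppose unit vectors $f^k$ converge pointwise to $f$, and put $\tau=\|f\|_*^{4/3}$. Then $f^k-f\to0$ weakly, and $\|f^k-f\|_*^{4/3}\to1-\tau$ by the Brezis–Lieb lemma [16]. The rank-one term is weakly continuous, so

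$$
\limsup q_\sigma(f^k)\le q_\sigma(f)+M(1-\tau)^{3/2}. \tag{5}
$$

The same inequality holds for $q$ on the line. It has two consequences.

First, a maximizing sequence for $M$ with a nonzero pointwise limit has $\tau=1$, and so converges in norm. Since $q(f)\le C\|f\|_\infty^{2/3}$ on the unit sphere, a nonzero limit can be arranged by shifting through whole periods. Hence $M$ is attained and $Q_b=M^{-2}$. Second, if $M_\sigma>M$, then (5) forces $\tau=1$ for a maximizing sequence for $M_\sigma$, so $M_\sigma$ is attained.

(a) Take a maximizer $f$ for $M$ and shift it far to the right by whole periods. Write $f=f_++f_-$, with supports in $n\ge0$ and $n<0$, and put $s=\langle\psi^+,f_+\rangle$. Both $s$ and $\|f_-\|_*$ tend to zero with the shift. Also $f_-\ne0$, because a soliton cannot vanish at two adjacent sites.

For $n<0$, the equation $Gf=Mf^{1/3}$ reads

$$
Mf_n^{1/3}=s\psi_n^-+(Gf_-)_n .
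$$

Taking $\ell^4$ norms gives $M\|f_-\|_*^{1/3}\le C|s|+C\|f_-\|_*$. For large shifts it follows that $0<\|f_-\|_*\le C|s|^3$. Therefore

$$
q_\sigma(f_+)=M-2M\|f_-\|_*^{4/3}+q(f_-)+rs^2\ \ge\ M+rs^2-Cs^4>M .
$$

Since $\|f_+\|_*\le1$, we get $M_\sigma>M$, which proves (a).

(b) A unit vector supported on the half-line cannot be a maximizer on the line. So $q_\sigma(f)\le q(f)<M$, and every soliton has $Q>Q_b$. It remains to construct solitons with $Q\to Q_b$.

Fix a maximizer $g$ for $M$. By the Lemma, there is $\delta\in(0,1/10)$ such that no other maximizer lies within distance $4\delta$ of $g$. There is then $\eta\in(0,M/2)$ such that, for unit vectors $f$,

$$
\|f-g\|_*\le4\delta\ \text{ and }\ q(f)>M-\eta\quad\Longrightarrow\quad\|f-g\|_*<\delta. \tag{6}
$$

Otherwise some maximizing sequence would stay at a distance between $\delta$ and $4\delta$ from $g$. A subsequence would have a nonzero pointwise limit, and would converge in norm to a second maximizer.

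Let $g^k$ be $g$ shifted to the right by $k$ periods. It also satisfies (6). Let $m_k$ be the supremum of $q_\sigma$ over half-line unit vectors within $4\delta$ of $g^k$. Truncating and normalizing $g^k$ shows that $m_k\to M$.

Fix $k$ with $m_k>M-\eta$. Since $q\ge q_\sigma$, a maximizing sequence for $m_k$ eventually lies within $\delta$ of $g^k$, and so does a pointwise limit $f$ of it. Then $f/\|f\|_*$ lies within $2\delta$ of $g^k$, and (5) gives

$$
m_k(1-\tau^{3/2})\le M(1-\tau)^{3/2}.
$$

Here $m_k>M/2$ and $1-\tau\le4\delta/3<1/4$, which forces $\tau=1$. Thus $f$ is an interior local maximizer. It gives a soliton with $Q=m_k^{-2}$, and these values tend to $Q_b$. ∎

The solitons constructed in (b) recede from the edge. A threshold should refer only to states that remain there. We call the surface *thresholdless* if there are solitons with $P\to0$ and $|u_0|\ge c\max_n|u_n|$ for some fixed $c>0$. We call a band edge $\lambda$ *resonant* if $\theta$ is bounded at $\beta=\lambda$, that is, if $F(\lambda)=0$.

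Just above an upper band edge $\lambda$, write $\varepsilon=\beta-\lambda$ and $|\Lambda|=e^{\kappa N}$. Then $\varepsilon=D\kappa^2(1+O(\kappa^2))$ with $D>0$. Let $\varphi$ be the band-edge Bloch wave, normalized so that $\varphi_n^2$ has mean $1$, and let $\gamma$ be the mean of $\varphi_n^4$.

**Theorem 2.** *The surface is thresholdless if and only if $H_\sigma$ has an eigenvalue or a resonant upper band edge. At a resonant upper edge, ground states exist for all small $\varepsilon>0$. Up to sign, each satisfies, uniformly in $n$ as $\varepsilon\to0$,*

$$
u_n=\sqrt{2\varepsilon/\gamma}\,\big[\varphi_n\operatorname{sech}\kappa n+o(1)\big],\qquad |u_n|\le C\sqrt\varepsilon\,e^{-\kappa n/2}. \tag{7}
$$

*Consequently $P\sim2\sqrt{D\varepsilon}/\gamma$.*

The profile (7) is one half of the usual band-edge soliton [17,18].

*Proof.* For any soliton, $Q=\langle u^3,G_\sigma u^3\rangle>0$, so $H_\sigma$ has spectrum below $\beta$. If $\lambda_-$ is the largest such spectral point, then $Q\le\sum u_n^6/(\beta-\lambda_-)$. Hence

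$$
P\ge\max_nu_n^2\ge\beta-\lambda_- . \tag{8}
$$

If $P\to0$, then along a subsequence $\beta$ tends to an eigenvalue or to an upper band edge. If moreover $u/u_0$ is uniformly bounded, the recurrence (2) shows that it converges pointwise to $\theta$, which is then bounded. This proves necessity.

At an eigenvalue, bifurcation from a simple eigenvalue [19] gives small solitons asymptotically proportional to $\theta$. It remains to treat a resonant upper edge.

At the edge, the period transfer matrix is a nontrivial Jordan block. The Floquet solutions can be written as $\varphi_n(\pm\kappa)e^{\mp\kappa n}$, where $\varphi(\kappa)$ is periodic or antiperiodic in $n$, analytic in $\kappa$, and $\varphi(0)=\varphi$. Differentiating the eigenvector equation shows that the $\kappa$-derivative of their initial data at $\kappa=0$ is a generalized eigenvector. Their Wronskian therefore has a simple zero, and the identity $-\partial_\beta G=G^2$ fixes its leading term as $2D\kappa$.

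Let $d(\pm\kappa)$ be the values of $c_{-1}u_{-1}-\sigma u_0$ on these two solutions. At resonance $d(0)=0$, and $d'(0)\neq0$ because the generalized eigenvector is independent of the eigenvector. The relative amplitude of the reflected wave is thus $-d(-\kappa)/d(\kappa)=1+O(\kappa)$. Hence $r>0$, ground states exist, and

$$
G_\sigma(n,m)=\frac{\varphi_n\varphi_m}{2D\kappa}\left(e^{-\kappa|n-m|}+e^{-\kappa(n+m)}\right)+O\!\left(e^{-\kappa|n-m|}\right). \tag{9}
$$

Write a ground state as $u=\sqrt{2\varepsilon/\gamma}\,U$. The function $V=\operatorname{sech}x$ solves

$$
V(x)=\int_0^\infty\left(e^{-|x-y|}+e^{-x-y}\right)V(y)^3\,dy, \tag{10}
$$

which is the integral form of $V-V''=2V^3$, $V'(0)=0$. Testing $M_\sigma$ with $(\varphi_n\operatorname{sech}\kappa n)^3$ and using $\int_0^\infty\operatorname{sech}^4=2/3$ therefore gives

$$
\kappa\sum U_n^4\le 2\gamma/3+o(1). \tag{11}
$$

By (9),

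$$
|U_n|\le C\kappa\sum_m e^{-\kappa|n-m|}|U_m|^3, \tag{12}
$$

so $U$ is uniformly bounded by Hölder's inequality. Moreover $U_n=\varphi_nV_\kappa(\kappa n)+O(\kappa)$, where

$$
V_\kappa(x)=\frac\kappa\gamma\sum_m\left(e^{-|x-\kappa m|}+e^{-x-\kappa m}\right)\varphi_mU_m^3
$$

is uniformly bounded and uniformly Lipschitz.

Suppose that $|U_n|\ge c$ along a sequence with $\kappa\to0$ and $\kappa n\to\infty$. Translates of $V_\kappa$ then have a subsequence converging locally to a nonzero $L^4$ solution of $V-V''=2V^3$ on the whole line. This is a translate of $\pm\operatorname{sech}$. It contributes $4\gamma/3$ to the left side of (11), which is impossible.

So $U_n$ is uniformly small for large $\kappa n$. The far terms in (12) can then be absorbed in the supremum norm with weight $\min(e^{\kappa n/2},L)$. Letting $L\to\infty$ gives $|U_n|\le Ce^{-\kappa n/2}$.

Every limit of $V_\kappa$ is now a decaying solution of (10). It is nonzero by (8), so it equals $\pm\operatorname{sech}$. This proves (7), and the formula for $P$ follows by dominated convergence. Since $\varphi$ is proportional to $\theta$, we have $\varphi_0\ne0$, and the surface is thresholdless. ∎

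We apply these results to the binary array of [7]. There $c_n=1$ and $\rho_n=(-1)^n\rho_0$, with $\rho_0=-\rho$ for the narrow termination and $\rho_0=\rho$ for the wide one. The bands are $\rho\le|\beta|\le\beta_+=\sqrt{\rho^2+4}$. We find $\theta_1=\beta-\rho_0-\sigma$ and $\theta_2=(\beta+\rho_0)\theta_1-1$. For $\beta>-\beta_+$ outside the spectrum, a ground state therefore exists exactly when

$$
(\beta^2-\rho^2-2)\left[\sigma(\beta^2-\rho^2)-\sigma^2(\beta+\rho_0)-(\beta-\rho_0)\right]>0. \tag{13}
$$

The square bracket vanishes on the linear defect-mode curves in Fig. 1 of [7]. It also vanishes on their antibound continuations, which do not appear in the linear spectrum but form the rest of the boundary of the existence region inside the gaps.

**Theorem 3.** *Let $\rho>0$ and $\sigma=0$.*

*(a) The wide termination has no ground state in any gap and is not thresholdless. The same holds for the narrow termination restricted to $\beta>\beta_+$.*

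*(b) The narrow termination has a ground state for every $\beta\in(-\rho,\rho)$. Up to sign, every ground state has the form*

$$
u_{2j}=(-1)^ja_j,\qquad u_{2j+1}=(-1)^{j+1}b_j,
$$

*with $a_0>a_1>\dots>0$ and $0<b_j<a_0$. As $\beta\to-\rho$, its power is $P\sim\sqrt{2(\beta+\rho)/\rho}$.*

*Proof.* Here $F=\rho_0-\beta$. Its only zero is an upper band edge for the narrow termination and a lower band edge for the wide one. There are no eigenvalues, and hence no solitons with $\beta<-\beta_+$. At $\lambda=-\rho$ we have $\varphi=\sqrt2\,(1,0,-1,0,\dots)$, $\gamma=2$ and $D=2/\rho$. Everything except the shape now follows from Theorem 1, Theorem 2 and the argument after (8).

Put $\varepsilon=\beta+\rho$, $\nu=\rho-\beta$ and $h(b)=\nu b+b^3$. Equation (2) becomes

$$
b_{j-1}-b_j=\varepsilon a_j-a_j^3,\qquad a_j-a_{j+1}=h(b_j),\qquad b_{-1}=0. \tag{14}
$$

Its solutions correspond to the critical points in $\ell^2$ of

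$$
J(a)=\sum_{j\ge0}\left[A(a_j-a_{j+1})+\tfrac12\varepsilon a_j^2-\tfrac14a_j^4\right],\qquad A'=h^{-1},\quad A(0)=0,
$$

and $J=Q/4$ at these points. The ratio $h^{-1}(x)/x$ decreases with $|x|$. Hence each ray meets the Nehari set $\{a\neq0:J'(a)a=0\}$ once, transversally, at the maximum of $J$ on the ray. Minimizers on this set are therefore critical points. On the set, $J\ge\varepsilon\|a\|_2^2/4$ and $\max a_j^2\ge\varepsilon$.

We use the standard discrete rearrangement argument. Let $a^*$ be the decreasing rearrangement of $|a|$. Since $a_j\to0$, each nonempty interval $(a^*_{i+1},a_i^*)$ is crossed by some step of $|a|$. The even convex function $A$ is superadditive on $[0,\infty)$, so $J(ta^*)\le J(ta)$ for $t>0$. An upward step of $|a|$ makes some interval be crossed twice, and a sign change lengthens a step. Equality therefore requires $a=\pm a^*$.

We may thus take a minimizing sequence $a^k$ on the Nehari set with each $a^k$ nonnegative and nonincreasing. It is bounded in $\ell^2$, so a subsequence converges in $\ell^4$ to some $a\ne0$. Since $J(ta)\le\liminf J(ta^k)$ for every $t$, the minimum is attained. The minimizers are then exactly the ground states, and the equality case shows that each has $a=\pm a^*$.

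Take $a=a^*$, so that $b_j\ge0$. If $b_j=0$ for some $j\geq0$, then $a_j=a_{j+1}$, and (14) gives $b_{j-1}+b_{j+1}=0$. By induction the whole tail of $u$ vanishes, which is impossible. So $b_j>0$, and $a$ is positive and strictly decreasing.

To compare $b_j$ with $a_0$, let $I(b)=\nu b^2/2+b^4/4$. Convexity of $I$, Eq. (14) and $a_0^3-\varepsilon a_0=b_0>0$ give

$$
I(b_j)-I(b_{j-1})\le(a_j-a_{j+1})(a_0^3-\varepsilon a_0),
$$

$$
I(b_j)-I(b_{j+1})\le2(\varepsilon/3)^{3/2}(a_j-a_{j+1}).
$$

Summing the first inequality from the edge yields $b_j^4<4a_0^2(a_0^2-\varepsilon)$. This is at most $a_0^4$ if $a_0^2\le4\varepsilon/3$. Summing the second to infinity yields $b_j^4<(4\varepsilon/3)^{3/2}a_0$, which is at most $a_0^4$ in the remaining case. ∎

We next examine the stability of these Tamm states. Substituting $E=e^{i\beta z}(u+p_+e^{i\omega z}+\bar p_-e^{-i\bar\omega z})$ into (1) and linearizing gives

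$$
(\beta\pm\omega-H_0)p_\pm=u^2(2p_\pm+p_\mp). \tag{15}
$$

The essential spectrum is real, so spectral stability means the absence of non-real eigenvalues $\omega$. For $\rho^2<1/2$, which includes the value $\rho=0.6$ of [7], continuous bands of opposite Krein signature overlap even at vanishing power. Resonances between opposite signatures are the known source of oscillatory instabilities of gap solitons [17]. At low power, no such instability occurs here.

**Theorem 4.** *For every $\rho>0$ there is $\varepsilon_0>0$ such that all ground states in Theorem 3(b) with $\beta+\rho<\varepsilon_0$ are spectrally stable.*

*Proof.* As in the small-amplitude theory of Dirac solitons [20], we exclude each possible accumulation point of unstable eigenvalues. All norms are now $\ell^2$ or operator norms.

Let $K(\lambda)=u(\lambda-H_0)^{-1}u$, where $u$ acts by multiplication. For $\lambda$ outside the spectrum, choose $|\zeta|<1$ so that $\mu=\zeta+\zeta^{-1}$ satisfies $\mu^2=\lambda^2-\rho^2$. If $T$ is the hopping operator on the half-line, then $H_0^2=T^2+\rho^2$. Hence the kernel of $(\lambda-H_0)^{-1}$ is

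$$
g(n,m)=\frac{\zeta^{|n-m|}-\zeta^{n+m+2}}{\zeta^{-1}-\zeta}
$$

multiplied by $(\lambda-\rho)/\mu$ if $n,m$ are both even, by $(\lambda+\rho)/\mu$ if both are odd, and by $1$ otherwise.

We have $|g|\le2|\lambda^2-\beta_+^2|^{-1/2}$. Writing $g$ as a geometric sum also gives $|g|\le\min(n,m)+1$, and $|g|\le|\mu|(\min(n,m)+1)$ when $n,m$ are both odd. Since $\varphi$ vanishes on odd sites, (7) and (9) give $|u_n|\le C\varepsilon e^{-\kappa n/2}$ there. Thus

$$
\sum u_n^2=O(\sqrt\varepsilon),\qquad \sum(n+1)u_n^2=O(1),\qquad\sum_{n\ \rm odd}(n+1)u_n^2=O(\varepsilon).
$$

Estimating Hilbert–Schmidt norms, we obtain for bounded $\lambda$

$$
\|K(\lambda)\|\le C\sqrt{\varepsilon/\operatorname{dist}(\lambda,\Sigma)},\qquad\Sigma=\{-\beta_+,-\rho,\beta_+\}. \tag{16}
$$

The edge $\lambda=\rho$ is absent from $\Sigma$ because its Bloch wave lives on the odd sites, where the soliton is weak.

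To take limits, we remove the signs of $u_n$ and identify sequences on the even sites isometrically with step functions of step $2\kappa$ in $L^2(0,\infty)$. In both limits below, the odd sites contribute $o(1)$ by the estimates above. Convergence holds in Hilbert–Schmidt norm, by (7) and dominated convergence.

Suppose that non-real eigenvalues exist along a sequence $\varepsilon\to0$. They are bounded, and by exchanging $p_+$ and $p_-$ we may assume $\operatorname{Re}\omega\ge0$. Pairing (15) with $p_\pm$ and taking imaginary parts gives $\|p_+\|=\|p_-\|$. The vectors $f_\pm=up_\pm$ are not both zero, and

$$
f_\pm=K(\beta\pm\omega)(2f_\pm+f_\mp).
$$

So the two norms $\|K(\beta\pm\omega)\|$ cannot both tend to zero. By (16), one of three cases holds along a subsequence.

*Case 1: $\beta+\omega=\beta_++O(\varepsilon)$.* Then $\beta-\omega\to-\beta_+-2\rho$, which lies outside the spectrum. Equation (15) gives $\|p_-\|\le C\varepsilon\|p_+\|$, a contradiction.

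*Case 2: $\beta-\omega=-\beta_++O(\varepsilon)$.* Then $\beta+\omega\to\beta_+-2\rho\notin\Sigma$, so $\|f_+\|=o(\|f_-\|)$. For $\lambda=\beta-\omega$ we may write $\zeta=e^{-\kappa'}$ and assume $\kappa'/\kappa\to k$, with $\operatorname{Re}k\ge0$. Then $K(\beta-\omega)$ converges to the compact operator $K_k$ with kernel

$$
-\ell\,\operatorname{sech}x\;g_k(x,x')\operatorname{sech}x',\qquad g_k=\frac{e^{-k|x-x'|}-e^{-k(x+x')}}{2k},
$$

where $\ell=1+\beta_+/\rho>0$ and $g_0=\min(x,x')$. By compactness, $f=2K_kf$ has a nonzero solution. The function $y(x)=\int g_k(x,x')\operatorname{sech}x'\,f(x')\,dx'$ is then nonzero and satisfies

$$
-y''+2\ell\operatorname{sech}^2x\;y=-k^2y,\qquad y(0)=0.
$$

The potential is repulsive, and this rules out every $k$. If $\operatorname{Re}k>0$, then $y\in L^2$, and $-k^2\notin[0,\infty)$ would be an eigenvalue of a nonnegative operator. If $k\ne0$ is imaginary, then $y$ is asymptotic to a multiple of $e^{-kx}$. The conserved flux $\operatorname{Im}(\bar yy')$ is zero, so that multiple vanishes and $y\equiv0$. If $k=0$, then $y$ is bounded and $y'\to0$, and integration by parts gives $y\equiv0$.

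*Case 3: $\omega=O(\varepsilon)$.* We adapt the coercivity argument for the nonlinear Schrödinger soliton [21]. Put $B=\beta-H_0$, $L_0=B-u^2$ and $L_1=B-3u^2$. The vectors $v=p_++p_-$ and $w=p_+-p_-$ satisfy $L_1v=-\omega w$ and $L_0w=-\omega v$. The real number $\langle v,L_1v\rangle+\langle w,L_0w\rangle$ equals $-2\omega\operatorname{Re}\langle v,w\rangle$. Since $\omega$ is not real,

$$
\langle v,L_1v\rangle+\langle w,L_0w\rangle=0. \tag{17}
$$

By (9), $K(\beta)$ converges to $2\operatorname{sech}x\,(1-\partial_x^2)^{-1}\operatorname{sech}x$, with the Neumann condition at $x=0$. The eigenvalues of this operator are the Pöschl–Teller values $2/[l(l+1)]$ with $l$ odd, namely $1,\frac16,\frac1{15},\dots$. Hence $1-3K(\beta)$ has a uniformly bounded inverse, and

$$
L_1^{-1}=B^{-1}+3B^{-1}u\,(1-3K(\beta))^{-1}uB^{-1}.
$$

The vector $\chi=L_1^{-1}u$ therefore obeys $\|\chi\|\le C\|u\|/\varepsilon$. Passing to the limit in this formula gives

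$$
\frac{\varepsilon\langle u,\chi\rangle}{\|u\|^2}\to\left\langle\operatorname{sech},(1-\partial_x^2-6\operatorname{sech}^2)^{-1}\operatorname{sech}\right\rangle_{L^2(0,\infty)}=-\frac14,
$$

because the inverse operator sends $\operatorname{sech}x$ to $-\frac12(x\operatorname{sech}x)'$. With hats denoting unit vectors, it follows that

$$
|\langle\hat u,\hat\chi\rangle|\ge c,\qquad\langle\hat\chi,L_1\hat\chi\rangle<0,\qquad\|B\hat u\|+\|B\hat\chi\|\le C\varepsilon. \tag{18}
$$

From $L_0u=0$ and $\omega\ne0$ we get $v\perp u$, and then $w\perp\chi$.

For $\varepsilon<\rho$, the spectrum of $B$ avoids $(-\rho,\varepsilon)$. Thus $|B|-B\le2B^2/\rho$ and $u|B|^{-1}u=K(\beta)+O(\varepsilon)$. The last operator has exactly one eigenvalue above $1/5$, and so does $|B|^{-1/2}u^2|B|^{-1/2}$. Hence $u^2\le|B|/5$ as forms on a subspace $Y$ of codimension one, and

$$
\langle y,L_iy\rangle\ge\tfrac25\varepsilon\|y\|^2-\tfrac2\rho\|By\|^2,\qquad y\in Y,\quad i=0,1. \tag{19}
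$$

By (18), (19) and $L_0u=0$, neither $\hat u$ nor $\hat\chi$ lies in $Y$ for small $\varepsilon$. We can therefore choose $y_1=v+t_1\hat\chi$ and $y_0=w+t_0\hat u$ in $Y$. Pairing them with $\hat u$ and $\hat\chi$, respectively, gives $|t_1|+\|v\|\le C\|y_1\|$ and $|t_0|+\|w\|\le C\|y_0\|$.

Put $S=\|y_0\|^2+\|y_1\|^2>0$. The eigenvalue equations and (18) give $\|By_0\|^2+\|By_1\|^2\le C\varepsilon^2S$. Also $\langle y_1,L_1y_1\rangle\le\langle v,L_1v\rangle$ and $\langle y_0,L_0y_0\rangle=\langle w,L_0w\rangle$. Now (17) and (19) imply $0\ge(\frac25\varepsilon-C\varepsilon^2)S$, which is false for small $\varepsilon$. ∎

The binding mechanism also operates in higher dimensions. Let $H$ be a periodic lattice on $\mathbb Z^d$ with positive nearest-neighbor couplings, and let $\beta>\min\operatorname{spec}H$ lie in a gap. Cut the lattice to $n_1\ge0$, and let $\Gamma$ be the compression of $G$ to the first removed layer, $n_1=-1$.

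**Theorem 5.** *If $\Gamma\le-c<0$, the half-space has a ground state, and it has $Q<Q_b$. If $\Gamma\ge c>0$, all solitons of the half-space have $Q>Q_b$.*

*Proof.* The lattice with that layer deleted has resolvent $G-G\Gamma^{-1}G$, which does not connect the two sides. For $f$ supported in the half-space, let $s$ be the restriction of $Gf$ to the layer. The half-space form is then $q(f)-\langle s,\Gamma^{-1}s\rangle$, and $Gf=G\Gamma^{-1}s$ on $n_1<0$.

The comparisons with $M$ in the proof of Theorem 1 now apply, with $\|s\|_2$ in place of $|s|$ and adjacent layers in place of adjacent sites. They prove the second assertion. In the first case they show that the half-space supremum $M'$ exceeds $M$.

It remains to show that $M'$ is attained. A maximizing sequence cannot tend to zero uniformly on every slab $0\le n_1\le L$, since the exponential decay of $G$ would then give $s\to0$ and $M'\le M$. After shifts along the surface, a subsequence has a nonzero pointwise limit. Inequality (5), with $M'$ in place of $M$, then gives $\tau=1$. ∎

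For example, take identical binary arrays stacked with a uniform transverse coupling. After a transverse Fourier transform, $\Gamma$ is multiplication by the one-dimensional $G(-1,-1)=-r(\psi^+_{-1})^2$ at a shifted propagation constant. The narrow face thus binds a soliton throughout the remaining Bragg gap, while every soliton at the wide face has $Q>Q_b$.

To summarize, the sign of one polynomial, computed from a single period of the linear array, decides whether a truncated Kerr lattice has a soliton ground state. Its zeros decide whether there is a power threshold. For the binary array, this yields edge-peaked Tamm states across the entire Bragg gap, and these are spectrally stable at low power. We have not addressed their uniqueness or their stability at higher power. The absence of a ground state does not exclude stable surface solitons of larger action, such as those computed in [7] for the wide termination.

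**References**

1. K. G. Makris, S. Suntsov, D. N. Christodoulides, G. I. Stegeman, and A. Haché, Opt. Lett. **30**, 2466 (2005).
2. S. Suntsov *et al.*, Phys. Rev. Lett. **96**, 063901 (2006).
3. M. I. Molina, R. A. Vicencio, and Yu. S. Kivshar, arXiv:nlin/0602056 (2006).
4. I. E. Tamm, Z. Phys. **76**, 849 (1932).
5. Y. V. Kartashov, V. A. Vysloukh, and L. Torner, Phys. Rev. Lett. **96**, 073901 (2006).
6. C. R. Rosberg *et al.*, Phys. Rev. Lett. **97**, 083901 (2006).
7. M. I. Molina, I. L. Garanovich, A. A. Sukhorukov, and Yu. S. Kivshar, arXiv:nlin/0604021 (2006).
8. Tran Xuan Truong, Nguyen Minh Hue, and Phung Dinh Hoat, Communications in Physics **27**, 205 (2017).
9. Yu. V. Bludov, Y. V. Kartashov, and V. V. Konotop, arXiv:1009.2788 (2010).
10. A. Pankov, Nonlinearity **19**, 27 (2006).
11. T. Dohnal, M. Plum, and W. Reichel, Commun. Math. Phys. **308**, 511 (2011). The test with a distant bulk ground state, used here in Theorem 1(a), appears there and is credited to Arcoya, Cingolani and Gámez.
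12. T. Dohnal, K. Nagatou, M. Plum, and W. Reichel, arXiv:1202.3588 (2012).
13. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000), Chap. 7.
14. S. Ushiki, C. R. Acad. Sci. Paris A **291**, 447 (1980).
15. S. Alama and Y. Y. Li, J. Differential Equations **96**, 89 (1992).
16. H. Brezis and E. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).
17. D. E. Pelinovsky, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rev. E **70**, 036618 (2004).
18. B. Ilan and M. I. Weinstein, Multiscale Model. Simul. **8**, 1055 (2010).
19. M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971).
20. N. Boussaïd and A. Comech, J. Funct. Anal. **277**, 108289 (2019).
21. M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).
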